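\documentclass{article}
\usepackage[letterpaper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\crg}{cr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\title{Determining the tripartite-circle crossing number\\ of complete tripartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place the parts of $K_{m,n,p}$ on three disjoint circles, and draw the edges so that they avoid the circles. We determine the least possible number of crossings for all $m$, $n$, and $p$. It is an explicit rational function plus a minimum over six residues modulo $m+n+p$, and it differs from a closed expression by at most the number of edges. For $K_{n,n,n}$ we obtain an exact quasi-polynomial with leading term $\frac43n^4$; the previous bounds were $\frac54n^4$ and $\frac32n^4$ to leading order. It follows that only finitely many restricted 3-circle drawings of complete graphs attain the Harary-Hill bound.
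\end{abstract}

\section{Introduction}

The \emph{crossing number} $\crg(G)$ of a graph $G$ is the least number of crossings with which $G$ can be drawn in the plane; Schaefer~\cite{Sch} surveys its many variants. Harary and Hill~\cite{HH} conjectured that $\crg(K_N)$ equals
\[
H(N):=\frac14\left\lfloor\frac N2\right\rfloor\left\lfloor\frac{N-1}2\right\rfloor\left\lfloor\frac{N-2}2\right\rfloor\left\lfloor\frac{N-3}2\right\rfloor .
\]
A proof was recently given by OpenAI~\cite{OAI}; see also the expositions~\cite{Balko,Salazar}. We do not rely on it.

Hill's drawing with $H(N)$ crossings has its vertices on two circles, with a complete bipartite graph drawn between them. This motivates the following notion. In a \emph{$k$-partite-circle drawing} of a $k$-partite graph $G$, each part lies on its own circle, the $k$ circles are disjoint, and no edge crosses a circle. We write $\crg_k(G)$ for the least number of crossings in such a drawing. In this paper, we determine $\crg_3(K_{m,n,p})$.

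Throughout, $m,n,p$ are positive integers. A \emph{cyclic assignment} $(A,B,C)$ is one of the three cyclic shifts of the list of circles. The numbers of vertices on $A,B,C$ are $a,b,c$, and $\cyc$ denotes the sum over the three cyclic assignments.

\subsection*{Previous results and related work}

The case of two circles is solved. Richter and Thomassen~\cite{RT} proved that $\crg_2(K_{n,n})=n\binom n3$, and \'Abrego, Fern\'andez-Merchant, and Sparks~\cite{AFS} found $\crg_2(K_{m,n})$ for all $m$ and $n$.

For three circles, Camacho, Fern\'andez-Merchant, Jeli\'c Milutinovi\'c, Kirsch, Kleist, Matson, and White~\cite{C1} showed that
\begin{equation}\label{eq:old}
\cyc \crg_2(K_{a,b})\ \le\ \crg_3(K_{m,n,p})-\cyc ab\left\lfloor\frac c2\right\rfloor\left\lfloor\frac{c-1}2\right\rfloor\ \le\ \cyc\binom a2\binom b2 ,
\end{equation}
and they improved the lower-order terms of both bounds in various cases. For $K_{n,n,n}$, their bounds have leading terms $\frac54n^4$ and $\frac32n^4$. They asked for the exact values for small graphs, and in particular whether $\crg_3(K_{3,3,3})=42$. In~\cite{C2}, the same authors found the exact value when two of the parts have at most two vertices each.

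There is also algorithmic work. Pelsmajer, Schaefer, and \v{S}tefankovi\v{c}~\cite{PSS} described edges in an annulus by their twists, and used this to minimize crossings in polynomial time when the cyclic orders of the vertices are prescribed. Gutowski, Jilg, Rutter, and Wolff~\cite{GJRW} recently solved the corresponding problem for tripartite graphs on three circles, in time $O(E^{11+o(1)})$ for a graph with $E$ edges. They use \emph{tripod drawings}, in which an edge winds only near the two circles it joins. Our coordinates, and the drawings in the proof of Proposition~\ref{prop:min}, are of the same kind.

\subsection*{Our results}

Put $N:=m+n+p$, $E:=mn+np+pm$, $P:=mnp$, and
\[
\Pi:=\frac1{12}\left(2E^2-3EN+E-P(N+9)+\frac{P(E-3)}N\right).
\]
Let $\|t\|$ be the distance from $t$ to the nearest integer, and let a bar denote an average. For an integer $x$, write $x+ak=Nq_k+r_k$ with $q_k\in\Z$ and $0\le r_k<N$, and define
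\[
\mu_{a,b}(x):=\frac1b\sum_{k=0}^{b-1}q_k,\qquad
V_{a,b}(x):=\frac1N\sum_{k=0}^{b-1}(r_k-\bar r)^2 .
\]
Adding $N$ to $x$ increases $\mu_{a,b}(x)$ by $1$ and does not change $V_{a,b}(x)$. Given an integer $x_{AB}$ for each of the six ordered pairs $(A,B)$ of distinct circles, we abbreviate $\mu_{AB}:=\mu_{a,b}(x_{AB})$ and $V_{AB}:=V_{a,b}(x_{AB})$.

\begin{theorem}\label{th:main}
For all positive integers $m,n,p$, we have $\crg_3(K_{m,n,p})=\Pi+\Delta$, where
\begin{equation}\label{eq:Delta}
\Delta:=\min\ \cyc\left(V_{AB}+V_{BA}+ab\left\|\mu_{AB}-\mu_{BA}-\frac12\right\|^2+ac\left\|\mu_{BA}-\mu_{BC}-\frac b2\right\|^2\right)
\end{equation}
and the minimum is over all choices of the six integers $x_{AB}\in\{0,\dots,N-1\}$.
\end{theorem}

The proof also constructs optimal drawings. In the cyclic order $AB$, $BA$, $BC$, $CB$, $CA$, $AC$, only consecutive variables interact, so dynamic programming evaluates $\Delta$ in $O(N^3)$ arithmetic operations. The term $\Delta$ is of lower order, and it can be replaced by $N^2/6$ with an error of at most the number of edges.

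\begin{corollary}\label{cor:closed}
For all positive integers $m,n,p$,
\[
\Pi+\frac{N^2}6-E\ \le\ \crg_3(K_{m,n,p})\ \le\ \Pi+\frac{N^2}6+\frac E2 .
\]
In particular, $\crg_3(K_{m,n,p})\sim\frac1{12}\left(2E^2-PN+PE/N\right)$ as $\min\{m,n,p\}\to\infty$.
\end{corollary}

In the balanced case, we carry out the minimization. Neither side of \eqref{eq:old} has the correct leading coefficient.

\begin{corollary}\label{cor:balanced}
For every positive integer $n$,
\[
\crg_3(K_{n,n,n})=\frac43n^4-3n^3+
\begin{cases}
\frac{19}{12}n^2 & \text{if } n\equiv0\pmod 6,\\[2pt]
\frac53n^2-\frac23n+\frac23 & \text{if } n\equiv1\pmod 6,\\[2pt]
\frac{19}{12}n^2-\frac23 & \text{if } n\equiv2,4\pmod 6,\\[2pt]
\frac53n^2 & \text{if } n\equiv3\pmod 6,\\[2pt]
\frac53n^2-\frac13n-\frac13 & \text{if } n\equiv5\pmod 6.
\end{cases}
\]
In particular, $\crg_3(K_{3,3,3})=42$.
\end{corollary}

Adding all chords of the three circles to a tripartite-circle drawing of $K_{m,n,p}$ produces a \emph{restricted 3-circle drawing} of $K_N$ of \emph{type} $(m,n,p)$. It is \emph{balanced} if $m,n,p$ differ by at most one. Camacho et al.~\cite{C1} asked whether balanced drawings can attain $H(N)$ for $N=8,11,12$. They also asked whether unbalanced types other than $(2,2,p)$ can attain it.

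\begin{corollary}\label{cor:HH}
Let $N\ge3$.
\begin{enumerate}
\item[(i)] Some balanced restricted 3-circle drawing of $K_N$ has $H(N)$ crossings if and only if $N\le7$.
\item[(ii)] There are restricted 3-circle drawings of types $(1,3,3)$ and $(1,3,5)$ with $H(7)$ and $H(9)$ crossings, respectively.
\item[(iii)] For $N\ge80$, every restricted 3-circle drawing of $K_N$ has more than $H(N)$ crossings.
\end{enumerate}
\end{corollary}

\subsection*{Organization}

Section~\ref{sec:tools} assigns a lattice point to each edge and shows that the number of crossings is a quadratic function of these points. In Section~\ref{sec:proofs}, we show that this function is minimized when the points fill three hexagons, and we deduce Theorem~\ref{th:main} and Corollaries~\ref{cor:closed} and~\ref{cor:balanced}. Section~\ref{sec:HH} proves Corollary~\ref{cor:HH}, and Section~\ref{sec:open} lists open problems.

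\section{Tools for counting crossings}\label{sec:tools}

We work on the sphere. Any two of the circles are joined by an edge, so no circle separates the other two. Hence all edges lie in a sphere with three holes $\Sigma$, whose boundary consists of the three circles. A drawing is \emph{simple} if edges are simple arcs and any two edges have at most one common point, which is an endpoint or a crossing. Crossing-minimal drawings are simple~\cite[Section~2]{C1}. As usual, we assume that edges are piecewise smooth and meet the circles only at their endpoints.

\subsection{Defining the lifts}

Give each circle the boundary orientation of $\Sigma$. Parametrize it by $\R/\Z$ so that the vertices of $A$ are the multiples of $1/a$. Fix three disjoint arcs in $\Sigma$, called \emph{seams}: for each cyclic assignment, one seam runs from the point $\frac12$ of $A$ to the point $0$ of $B$.

For $s,t\in\R$, let $\gamma(s,t)$ be the path that follows $A$ from parameter $s$ to parameter $\frac12$, then follows the seam, and then follows $B$ from parameter $0$ to parameter $t$. Changing $s$ or $t$ by $1$ adds a full turn around $A$ or $B$. The classes of $A$ and $B$ form a basis of $H_1(\Sigma)$. Therefore every arc from $A$ to $B$ is homologous, with its ends fixed, to exactly one path $\gamma(s,t)$.

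We write $e\in AB$ if the edge $e$ joins $A$ to $B$. Its parameters have the form $s_e=i_e/a$ and $t_e=j_e/b$, and we call $(i_e,j_e)\in\Z^2$ the \emph{lift} of $e$. Every vertex of $A$ is adjacent to every vertex of $B$. So the set $\Omega_{AB}$ of these lifts is a \emph{transversal}: it contains exactly one point from each coset of $a\Z\times b\Z$. A \emph{system of lifts} is any choice of three transversals $\Omega_{AB},\Omega_{BC},\Omega_{CA}$, whether or not it comes from a simple drawing.

\subsection{Counting crossings using the lifts}

Let $\langle t\rangle:=\frac12(\lfloor t\rfloor+\lceil t\rceil)$. For a system of lifts, define
\[
I(e,f):=\begin{cases}
\langle s_e-s_f\rangle+\langle t_e-t_f\rangle & \text{if } e,f\in AB,\\
\langle s_f-t_e\rangle-\frac12 & \text{if } e\in AB \text{ and } f\in BC .
\end{cases}
\]
This is an integer if $e$ and $f$ are independent, and it lies in $\frac12+\Z$ if they are adjacent. The use of half-integers for adjacent edges is in the spirit of Tutte~\cite{Tutte}. Summing over unordered pairs of distinct edges, we put
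\[
\Phi:=\sum_{\{e,f\}}\left\lfloor I(e,f)^2\right\rfloor .
\]

\begin{lemma}\label{le:simple}
A simple tripartite-circle drawing of $K_{m,n,p}$ has exactly $\Phi$ crossings, where $\Phi$ is computed from its lifts.
\end{lemma}

\begin{proof}
Consider two arcs $e,f$ with four distinct endpoints, not necessarily vertices. Their signed intersection number depends only on their homology classes with fixed ends, and hence only on their parameters. As the parameters vary, it changes only when one endpoint passes another, and then by $\pm1$ according to the direction of passing.

Suppose that both arcs run from $A$ to $B$. Passing in the positive direction has the same effect on $A$ as on $B$, because both circles carry the boundary orientation and reversing both arcs preserves their intersection number. For two disjoint parallel copies of the seam, $s_e-s_f$ and $t_e-t_f$ are small and have opposite signs. Hence the intersection number is $\pm(\lfloor s_e-s_f\rfloor+\lfloor t_e-t_f\rfloor+1)=\pm I(e,f)$.

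Suppose that $e$ runs from $A$ to $B$ and $f$ from $B$ to $C$. The two seams are disjoint and have $s_f-t_e=\frac12$. Hence the intersection number is $\pm\lfloor s_f-t_e\rfloor=\pm I(e,f)$.

In a simple drawing, independent edges cross at most once, so they cross $I(e,f)^2$ times. Adjacent edges do not cross, and they become disjoint when we slide the common endpoint of one of them slightly in the appropriate direction. This changes $I(e,f)$ by $\frac12$ and makes it zero. Thus $|I(e,f)|=\frac12$ and $\lfloor I(e,f)^2\rfloor=0$.
\end{proof}

\subsection{Total crossing count}

The key observation is that the rounding in the definition of $I$ affects $\Phi$ only by a constant. For each cyclic assignment, consider the positive definite form
\[
Q(i,j):=ab\left(\frac ia+\frac jb\right)^2+ac\left(\frac ia\right)^2+bc\left(\frac jb\right)^2=\frac{b+c}a\,i^2+2ij+\frac{a+c}b\,j^2 .
\]
For a transversal $\Omega$ with centroid $(\bar\imath,\bar\jmath)$, let
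\[
J(\Omega):=\sum_{(i,j)\in\Omega}Q(i-\bar\imath,j-\bar\jmath)=\sum_{(i,j)\in\Omega}Q(i,j)-ab\,Q(\bar\imath,\bar\jmath).
\]
Let $\Omega^0_{AB}$ be the rectangle $\{0,\dots,a-1\}\times\{0,\dots,b-1\}$, and put $w_e:=s_e+t_e$. A subscript $AB$ on an average indicates that it is taken over $\Omega_{AB}$.

\begin{lemma}\label{le:quadratic}
There is a constant $K$, depending only on $m,n,p$, such that every system of lifts satisfies
\begin{align}
\Phi&=K+\cyc\Bigg(ab\sum_{e\in AB}(w_e-\bar w_{AB})^2+\sum_{e\in AB,\,f\in BC}\left(s_f-t_e-\tfrac12\right)^2\Bigg)\label{eq:quad1}\\
&=\cyc\left(\binom a2\binom b2+\frac{abc(c-2)}4+J(\Omega_{AB})-J(\Omega_{AB}^0)+ac\left(\bar\imath_{BC}-\bar\jmath_{AB}-\frac b2\right)^2\right).\label{eq:quad2}
\end{align}
\end{lemma}

\begin{proof}
The difference $\sum I(e,f)^2-\Phi$ is a quarter of the number of adjacent pairs, which is constant. The sawtooth function $\saw t:=t-\langle t\rangle$ is odd and has period $1$. So its values at the $\ell$ points of $\frac1\ell\Z/\Z$ sum to zero, for every positive integer $\ell$.

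For $e,f\in AB$, including $e=f$, we have $I(e,f)=w_e-w_f-\psi(e,f)$ with $\psi(e,f):=\saw{s_e-s_f}+\saw{t_e-t_f}$. The matrix $\psi$ depends only on the endpoints of the edges. All its row and column sums vanish, since the edges in $AB$ are evenly distributed over the vertices of $A$ and over those of $B$. Hence $\sum_{e,f}(w_e-w_f)\psi(e,f)=0$. Up to a constant, the unordered pairs in $AB$ therefore contribute
\[
\frac12\sum_{e,f}(w_e-w_f)^2=ab\sum_e(w_e-\bar w_{AB})^2 .
\]
For $e\in AB$ and $f\in BC$, we have $I(e,f)=(s_f-t_e-\frac12)-\saw{s_f-t_e}$. The matrix $\saw{s_f-t_e}$ also has zero row and column sums, so the mixed terms vanish again. This proves \eqref{eq:quad1}.

Next,
\begin{align*}
\sum_{e\in AB,\,f\in BC}\left(s_f-t_e-\tfrac12\right)^2={}&bc\sum_{e\in AB}(t_e-\bar t_{AB})^2+ab\sum_{f\in BC}(s_f-\bar s_{BC})^2\\
&+ac\left(\bar\imath_{BC}-\bar\jmath_{AB}-\frac b2\right)^2 .
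\end{align*}
Collecting terms gives \eqref{eq:quad2} up to an additive constant. To check the constant, take the three rectangles. A pair in $AB$ then contributes $1$ to $\Phi$ if $(s_e-s_f)(t_e-t_f)>0$. A pair $e\in AB$, $f\in BC$ contributes $1$ if $s_f<t_e$. All other pairs contribute $0$. So $\Phi=\cyc\big(\binom a2\binom b2+ac\binom b2\big)$. This agrees with \eqref{eq:quad2}, because $\bar\imath_{BC}=\bar\jmath_{AB}$ and $\binom b2=\frac{b(b-2)}4+\frac{b^2}4$.
\end{proof}

Since $\Phi$ is a nonnegative integer, it attains a minimum over all systems of lifts. Nothing is lost by allowing systems that do not come from simple drawings.

\begin{proposition}\label{prop:min}
The minimum of $\Phi$ over all systems of lifts is $\crg_3(K_{m,n,p})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:simple}, it suffices to turn a minimizing system into a drawing with at most $\Phi$ crossings. For distinct $e,f\in AB$, write $\xi:=s_e-s_f$ and $\eta:=t_e-t_f$.

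We first show that $\xi\ge1$ and $\eta\le-1$ cannot both hold. Otherwise, add $(-1,1)$ to $(s_e,t_e)$ and subtract it from $(s_f,t_f)$. This preserves $w_e$, $w_f$, and the centroid, so it changes $\Phi$ by $2ac(1-\xi)+2bc(1+\eta)$. Since $e\ne f$, the numbers $\xi$ and $\eta$ are not both integers. The change is therefore negative, a contradiction.

Choose disjoint collars $\R/\Z\times[0,1]$ of the circles, with each circle at height $0$. Join their tops by three disjoint narrow bands along the seams. We draw $e\in AB$ in three pieces. In the collar of $A$, it is the projection of the segment from $(s_e,0)$ to $(\frac12+\varepsilon_e,1)$. In the collar of $B$, it is the projection of the segment from $(t_e,0)$ to $(\varepsilon'_e,1)$. In the band, it is straight. The small distinct numbers $\varepsilon_e$ are ordered by increasing $s_e$, with ties broken by decreasing $t_e$. The small distinct numbers $\varepsilon'_e$ are ordered by increasing $t_e$, with ties broken by decreasing $s_e$. A slight perturbation removes triple crossings.

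In a collar, two segments cross once for each integer strictly between the difference of their lower ends and the difference of their upper ends. So $e\in AB$ and $f\in BC$ cross once for each integer strictly between $s_f-t_e$ and $\frac12$. This makes $\lfloor|I(e,f)|\rfloor$ crossings.

Now let $e,f\in AB$, and let $\nu(t)$ be the number of integers strictly between $0$ and $t$. Then $|\langle t\rangle|\ge\nu(t)+\frac12$ for $t\neq0$. The two edges cross $\nu(\xi)+\nu(\eta)$ times in the collars. They cross in the band exactly when $\xi\eta>0$, and in that case $|I(e,f)|\ge\nu(\xi)+\nu(\eta)+1$. If $\xi\eta\le0$, then $|\xi|<1$ or $|\eta|<1$ by the second paragraph, say $|\eta|<1$. Then $\nu(\eta)=0$ and $|\langle\eta\rangle|\le\frac12$, so $|I(e,f)|\ge\nu(\xi)$.

In all cases, $e$ and $f$ cross at most $\lfloor|I(e,f)|\rfloor\le\lfloor I(e,f)^2\rfloor$ times.
\end{proof}

\section{Determining the tripartite-circle crossing number---\\ Proofs of Theorem~\ref{th:main} and Corollaries~\ref{cor:closed} and~\ref{cor:balanced}}\label{sec:proofs}

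We first evaluate $J$ on a family of hexagonal transversals. These are modelled on the Voronoi cell of the lattice $a\Z\times b\Z$ with respect to $Q$; see~\cite{CS} for background. We then prove the lower and the upper bound in Theorem~\ref{th:main}.

\subsection{Hexagonal transversals}

Fix a cyclic assignment. For a point $(i,j)$ on the diagonal $d=i-j$, put
\[
L_1(i,j):=(b+c)i+aj=Ni-ad,\qquad L_2(i,j):=bi+(a+c)j=Nj+bd .
\]
Then $L_1-L_2=cd$, and
\begin{equation}\label{eq:steps}
\begin{aligned}
Q(i\pm a,j)-Q(i,j)&=\pm2L_1(i,j)+a(b+c),\\
Q(i,j\pm b)-Q(i,j)&=\pm2L_2(i,j)+b(a+c),\\
Q(i\pm a,j\mp b)-Q(i,j)&=\pm2cd+c(a+b).
\end{aligned}
\end{equation}
For integers $x$ and $y$, let
\[
u_k:=-\left\lfloor\frac{x+ak}N\right\rfloor\quad(0\le k<b),\qquad
v_k:=-\left\lfloor\frac{y+bk}N\right\rfloor\quad(0\le k<a).
\]
Both sequences are nonincreasing and drop by at most $1$ in each step. Their averages are $\bar u=-\mu_{a,b}(x)$ and $\bar v=-\mu_{b,a}(y)$. For $-b\le d<a$, define
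\[
\lambda_d:=\begin{cases}u_{-1-d}&\text{if } d<0,\\ v_d+d&\text{if } d\ge0,\end{cases}
\qquad
\rho_d:=\begin{cases}\lambda_{d+b}&\text{if } d<a-b,\\ \lambda_{d-a}+a&\text{if } d\ge a-b,\end{cases}
\]
and let
\[
\Omega(x,y):=\{(i,i-d)\in\Z^2: -b\le d<a,\ \lambda_d\le i<\rho_d\}.
\]
If all $u_k$ and $v_k$ vanish, this is the rectangle $\Omega^0=\Omega^0_{AB}$. For a lattice point $(i,j)$ on the diagonal $d$, the definitions give
\begin{equation}\label{eq:lambda}
i\ge\lambda_d\iff
\begin{cases}L_1(i,j)\ge a-x&\text{when } -b\le d<0,\\ L_2(i,j)\ge-y&\text{when } 0\le d<a.\end{cases}
\end{equation}
We call $(x,y)$ \emph{proper} if $\lambda_d\le\rho_d$ for all $d$.

\begin{lemma}\label{le:proper}
If $0\le x-y\le N$, or if $0\le\bar v-\bar u\le1$, then $(x,y)$ is proper.
\end{lemma}

\begin{proof}
If $a-b\le d<0$, then $\rho_d-\lambda_d=u_{k+a}+a-u_k\ge0$, where $k=-1-d$. If $0\le d<a-b$, then $\rho_d-\lambda_d=v_{d+b}+b-v_d\ge0$. The remaining diagonals are $d=\ell-b$ and $d=a-1-\ell$ with $0\le\ell<\min\{a,b\}$. For these, we need
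\[
v_\ell+\ell\ge u_{b-1-\ell}\qquad\text{and}\qquad u_\ell+1+\ell\ge v_{a-1-\ell}.
\]
Suppose that the first inequality fails. Then $y+b\ell-N\ell>x+a(b-1-\ell)$, that is,
\[
y>x+a(b-1)+c\ell .
\]
This contradicts the first hypothesis. It also gives $v_0\le u_{b-1}$. Under the second hypothesis, we get $\bar v\le v_0\le u_{b-1}\le\bar u\le\bar v$. So all terms of both sequences are equal, and the first inequality holds after all.

Replacing $(a,b,x,y)$ by $(b,a,y,x-N)$ replaces $(u,v)$ by $(v,u+1)$. This preserves both hypotheses and turns the first inequality into the second.
\end{proof}

\begin{lemma}\label{le:J}
If $(x,y)$ is proper, then $\Omega=\Omega(x,y)$ is a transversal with centroid $\left(\frac{a-1}2+\bar u,\frac{b-1}2+\bar v\right)$, and
\[
J(\Omega)-J(\Omega^0)=V_{a,b}(x)+V_{b,a}(y)+ab\left(\bar v-\bar u-\frac12\right)^2-\frac{ab}4-\frac{ab(ab-1)(a+b)}{12N}.
\]
\end{lemma}

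\begin{proof}
For $u<0$, we read $\sum_{0\le i<u}$ as $-\sum_{u\le i<0}$. Compare $\Omega$ with $\Omega^0$ at both ends of each diagonal. For every function $F$ on $\Z^2$, this gives
\begin{align*}
\sum_\Omega F-\sum_{\Omega^0}F={}&\sum_{k=0}^{b-1}\ \sum_{0\le i<u_k}\big(F(i+a,i+k+1)-F(i,i+k+1)\big)\\
&+\sum_{k=0}^{a-1}\ \sum_{0\le j<v_k}\big(F(j+k,j+b)-F(j+k,j)\big).
\end{align*}
Taking for $F$ the indicator function of a coset of $a\Z\times b\Z$ shows that $\Omega$ is a transversal. Taking $F=i$ and $F=j$ gives the centroid. For $F=Q$, we use \eqref{eq:steps} and obtain
\begin{align*}
\sum_\Omega Q-\sum_{\Omega^0}Q={}&\sum_{k=0}^{b-1}\Big(Nu_k(u_k-1)+\big(2a(k+1)+a(b+c)\big)u_k\Big)\\
&+\sum_{k=0}^{a-1}\Big(Nv_k(v_k-1)+\big(2bk+b(a+c)\big)v_k\Big).
\end{align*}
Passing from $\Omega^0$ to $\Omega$ increases $ab\,Q(\bar\imath,\bar\jmath)$ by
\begin{align*}
&b(b+c)\bar u^2+2ab\,\bar u\bar v+a(a+c)\bar v^2\\
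&\quad+b\big((b+c)(a-1)+a(b-1)\big)\bar u+a\big((a+c)(b-1)+b(a-1)\big)\bar v .
\end{align*}
We subtract this and write $u_k=\bar u+u_k'$ and $v_k=\bar v+v_k'$. The result is
\begin{align*}
J(\Omega)-J(\Omega^0)={}&ab\big((\bar v-\bar u)^2-(\bar v-\bar u)\big)\\
&+\sum_{k=0}^{b-1}\Big(N(u_k')^2+2a\big(k-\tfrac{b-1}2\big)u_k'\Big)+\sum_{k=0}^{a-1}\Big(N(v_k')^2+2b\big(k-\tfrac{a-1}2\big)v_k'\Big).
\end{align*}
The residues $r_k$ in the definition of $V_{a,b}(x)$ satisfy $r_k-\bar r=Nu_k'+a(k-\frac{b-1}2)$. So the first sum equals $V_{a,b}(x)-a^2b(b^2-1)/(12N)$. Likewise, the second equals $V_{b,a}(y)-ab^2(a^2-1)/(12N)$. Finally, $a^2b(b^2-1)+ab^2(a^2-1)=ab(ab-1)(a+b)$.
\end{proof}

The identities $\cyc a^2b^2=E^2-2PN$, $\cyc ab(a+b)=EN-3P$, and $\cyc a^2b^2(a+b)=N(E^2-2PN)-PE$ show that
\[
\cyc\left(\binom a2\binom b2+\frac{abc(c-2)}4-\frac{ab}4-\frac{ab(ab-1)(a+b)}{12N}\right)=\Pi .
\]
Suppose that, for each cyclic assignment, $(x_{AB},x_{BA})$ is proper and
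\[
\Omega_{AB}=\Omega(x_{AB},x_{BA})+(g_{AB},h_{AB})\qquad\text{with } g_{AB},h_{AB}\in\Z .
\]
Integer translates of transversals are transversals with the same value of $J$. So \eqref{eq:quad2} and Lemma~\ref{le:J} give
\begin{equation}\label{eq:hexcount}
\begin{aligned}
\Phi=\Pi+\cyc\bigg(&V_{AB}+V_{BA}+ab\Big(\mu_{AB}-\mu_{BA}-\frac12\Big)^2\\
&+ac\Big(\mu_{BA}-\mu_{BC}-\frac b2+g_{BC}-h_{AB}\Big)^2\bigg).
\end{aligned}
\end{equation}

\subsection{Lower bound}

\begin{lemma}\label{le:structure}
There is a system of lifts that minimizes $\Phi$ and in which each transversal is an integer translate of a set $\Omega(x,y)$ with $(x,y)$ proper.
\end{lemma}

\begin{proof}
Start with any minimizing system. We show how to bring $\Omega_{AB}$ into the required form without changing the other two transversals or increasing $\Phi$. Doing this three times proves the lemma.

With the other two transversals fixed, \eqref{eq:quad1} shows that $\Phi$ is a constant plus
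\[
\sum_{e\in AB}\Big(ab(w_e-\bar w_{AB})^2+ac(s_e-s^*)^2+bc(t_e-t^*)^2\Big),
\]
where $s^*=\bar t_{CA}+\frac12$ and $t^*=\bar s_{BC}-\frac12$. Freeze $\bar w_{AB}$ at its current value. A sum of squared deviations is smallest about the mean, so this gives an upper bound for $\Phi$, valid for every choice of $\Omega_{AB}$ and tight for the current one. Up to a constant, this upper bound is $\sum_{e\in AB}Q\big((i_e,j_e)-z\big)$ for some fixed $z\in\R^2$. Therefore $\Phi$ does not increase if we choose from each coset a point that is $Q$-nearest to $z$.

Points nearest to a sufficiently small perturbation of $z$ are also nearest to $z$. So we may perturb $z$ and assume that none of $\alpha$, $\beta$, $\beta-\alpha$ is an integer, where
\[
\alpha:=L_1(z)-\tfrac12a(b+c),\qquad \beta:=L_2(z)-\tfrac12b(a+c).
\]
Let $\Omega^*$ be a transversal of points nearest to $z$. By \eqref{eq:steps}, each point of $\Omega^*$ satisfies
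\begin{equation}\label{eq:voronoi}
0<L_1-\alpha<a(b+c),\qquad 0<L_2-\beta<b(a+c),\qquad -bc<cd+\beta-\alpha<ac .
\end{equation}
Translating $z$ and $\Omega^*$ by $(1,0)$ decreases $\beta-\alpha$ by $c$. Since we only want to identify $\Omega^*$ up to integer translation, we may assume that $0<\beta-\alpha<c$. The last condition in \eqref{eq:voronoi} then gives $-b\le d<a$.

Put $x:=a-\lceil\alpha\rceil$ and $y:=-\lceil\beta\rceil$. Then $a\le x-y\le a+c$, so $(x,y)$ is proper by Lemma~\ref{le:proper}. Let $(i,j)\in\Omega^*$ lie on the diagonal $d$. By \eqref{eq:lambda} and \eqref{eq:voronoi}, we have $i\ge\lambda_d$. If $d\ge a-b$, then $(i-a,j)$ lies on the diagonal $d-a\in[-b,0)$ and has $L_1<\alpha$, so $i-a<\lambda_{d-a}$. If $d<a-b$, then $(i,j-b)$ lies on the diagonal $d+b\in[0,a)$ and has $L_2<\beta$, so $i<\lambda_{d+b}$. In both cases $i<\rho_d$. Thus $\Omega^*\subseteq\Omega(x,y)$. Both sets are transversals, so they are equal.
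\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:main}]
By Proposition~\ref{prop:min} and Lemma~\ref{le:structure}, the number $\crg_3(K_{m,n,p})$ equals the right side of \eqref{eq:hexcount} for some choice of the parameters. Each square in \eqref{eq:hexcount} is at least the corresponding term $\|\cdot\|^2$ in \eqref{eq:Delta}. The sum in \eqref{eq:Delta} depends only on the six integers modulo $N$. Hence $\crg_3(K_{m,n,p})\ge\Pi+\Delta$.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:main}]
Take six integers that attain the minimum in \eqref{eq:Delta}. For each cyclic assignment, add a multiple of $N$ to $x_{AB}$ so that $0\le\mu_{AB}-\mu_{BA}\le1$. Then $(x_{AB},x_{BA})$ is proper by Lemma~\ref{le:proper}, and
\[
\left|\mu_{AB}-\mu_{BA}-\tfrac12\right|=\left\|\mu_{AB}-\mu_{BA}-\tfrac12\right\| .
\]
Set $h_{AB}=0$, and choose $g_{BC}\in\Z$ so that $\big|\mu_{BA}-\mu_{BC}-\frac b2+g_{BC}\big|\le\frac12$. By \eqref{eq:hexcount}, the resulting system has $\Phi=\Pi+\Delta$. Proposition~\ref{prop:min} completes the proof, and its construction turns this system into an optimal drawing.
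\end{proof}

\subsection{Bounds in closed form}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
We have $V_{a,b}(x)\le\frac1N\sum_k\big(r_k-\frac{N-1}2\big)^2$. The average of the right side over $0\le x<N$ is $b(N^2-1)/(12N)$. So we can choose the six integers such that each $V_{AB}\le Nb/12$. These six bounds sum to $N^2/6$. Since $\|\cdot\|^2\le\frac14$, the remaining terms of \eqref{eq:Delta} sum to at most $E/2$. Thus $\Delta\le N^2/6+E/2$.

We now show that $\Delta\ge N^2/6-E$. Since $\Delta\ge0$, we may assume that $N^2>6E$. Let $c$ be the size of a largest part, and put $h:=a+b\le2c$. Then $(c+h)^2>6ch$, which forces $h<(2-\sqrt3)c<c/3$. For any $x$,
\[
V_{a,c}(x)\ge N\sum_{k=0}^{c-1}\left\|\frac{x+ak-\bar r}N\right\|^2\ge N\sum_{k=0}^{N-1}\left\|\frac{x+ak-\bar r}N\right\|^2-\frac{Nh}4 .
\]
Let $g:=\gcd(a,N)\le a$ and $M:=N/g$. The last sum runs $g$ times over $M$ equally spaced points of $\R/\Z$. Their representatives in $[-\frac12,\frac12)$ form an arithmetic progression with difference $1/M$, so their squares sum to at least $(M^2-1)/(12M)$. Therefore $V_{a,c}(x)\ge(N^2-a^2)/12-Nh/4$. The analogous bound holds for $V_{b,c}$, and so
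\[
\Delta\ge\frac{N^2}6-\frac{h^2}{12}-\frac{Nh}2\ge\frac{N^2}6-\left(\frac1{36}+\frac23\right)ch\ge\frac{N^2}6-E .
\]
The asymptotic formula follows because $PN\le E^2/3$, and because $N=o(E)$ as $\min\{m,n,p\}\to\infty$.
\end{proof}

\subsection{Balanced case}

\begin{proof}[Proof of Corollary~\ref{cor:balanced}]
Here $N=3n$ and $\Pi=\frac43n^4-3n^3+\frac16n^2$. Write $n=3q+\chi$ with $\chi\in\{-1,0,1\}$.

Given $x$, let $y:=\lfloor x/n\rfloor$ and $\omega_k:=((y+k)\bmod3)-1$ for $0\le k<n$. Then $r_k=n\omega_k+\text{const}$ and $q_k=(y+k-1-\omega_k)/3$. Define $\sigma\in\{-1,0,1\}$ by $\sigma\equiv y-\chi\pmod 3$. The sequence $(\omega_k)$ takes the value $\sigma$ exactly $q+\chi$ times and each of the other two values exactly $q$ times. So $\sum\omega_k=\chi\sigma$ and $\sum\omega_k^2=2q+\chi\sigma^2$. It follows that
\[
V_{n,n}(x)=\frac{2nq}3+\chi q\sigma^2,\qquad \mu_{n,n}(x)\equiv\frac{q\sigma}n+\kappa\pmod 1,
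\]
where $\kappa$ depends only on $n$. Thus \eqref{eq:Delta} is a minimum over six values $\sigma_{AB}\in\{-1,0,1\}$.

For two such values $\sigma,\sigma'$, put
\[
G(\sigma,\sigma'):=n^2\left\|\frac{q(\sigma-\sigma')}n-\frac12\right\|^2=\left(q|\sigma-\sigma'|-\frac n2\right)^2 .
\]
The first three terms of a summand of \eqref{eq:Delta} add up to
\[
\tfrac43nq+\chi q\big(\sigma_{AB}^2+\sigma_{BA}^2\big)+G(\sigma_{AB},\sigma_{BA}).
\]
If $\sigma_{AB}\ne\sigma_{BA}$, this equals $\frac43nq+\frac14n^2-2q^2$, whether the two values differ by $1$ or by $2$. If $\sigma_{AB}=\sigma_{BA}$, it is at least as large, because $\chi q\ge-q^2$. Over the three cyclic assignments, these terms therefore contribute at least
\[
4nq+\tfrac34n^2-6q^2=\tfrac{17}{12}n^2-\tfrac23\chi^2,
\]
with equality if $\sigma_{AB}\ne\sigma_{BA}$ for each assignment.

It remains to consider the fourth term of each summand. We list the six values in the order $AB,BA,BC,CB,CA,AC$. If $n$ is even, the fourth term vanishes when $\sigma_{BA}=\sigma_{BC}$. So the list $(-1,0,0,1,1,-1)$ minimizes all terms at once, and $\Delta=\frac{17}{12}n^2-\frac23\chi^2$.

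If $n$ is odd, the fourth term is $G(\sigma_{BA},\sigma_{BC})$. It equals $\frac14n^2$, $\frac14(q+\chi)^2$, or $\frac14(q-\chi)^2$ when the two values differ by $0$, $1$, or $2$, respectively. Its minimum is $\frac14(q-|\chi|)^2$. All terms are minimized at once by $(0,1,0,1,0,1)$ if $\chi=-1$, and by $(-1,1,-1,1,-1,1)$ otherwise. Hence $\Delta=\frac{17}{12}n^2-\frac23\chi^2+\frac34(q-|\chi|)^2$.

Substituting $q=(n-\chi)/3$ and adding $\Pi$ gives the stated formulas.
\end{proof}

For even $n$, the proof gives $\Delta-N^2/6=-E/36+O(1)$. So the order of the error term in Corollary~\ref{cor:closed} cannot be lowered. Table~\ref{tab:small} compares the exact values for small $n$ with the earlier bounds.

\begin{table}[htb]
\centering
\caption{The values of $\crg_3(K_{n,n,n})$ for $2\le n\le10$.}\label{tab:small}
\medskip
\begin{tabular}{|l|ccccccccc|}
\hline
$n$&2&3&4&5&6&7&8&9&10\\
\hline
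Lower bound in \cite{C1}&3&38&147&452&1010&2060&3650&6158&9602\\
Exact value&3&42&174&498&1137&2250&4026&6696&10491\\
Upper bound in \cite{C1}&3&42&175&528&1161&2430&4176&7296&11025\\
\hline
\end{tabular}
\end{table}

\section{Consequences for the Harary-Hill bound}\label{sec:HH}

The chords of a circle with $a$ vertices create $\binom a4$ crossings. So the least number of crossings in a restricted 3-circle drawing of type $(m,n,p)$ is
\[
T(m,n,p):=\Pi+\Delta+\binom m4+\binom n4+\binom p4 .
\]

\begin{proof}[Proof of Corollary~\ref{cor:HH}]
(i) By \cite[Section~4]{C1}, balanced drawings attain $H(N)$ for $N\le7$, and they exceed it for $N=9,10$ and for $N\ge13$. Three cases remain.

For $N=12$, Corollary~\ref{cor:balanced} gives $T(4,4,4)=177>150=H(12)$.

For $N=11$, the type is $(3,4,4)$ and $\Pi=\frac{1028}{11}$. The four residues in $V_{3,4}$ differ pairwise by at least $2$, and the three residues in $V_{4,3}$ differ pairwise by at least $3$. So $V_{3,4}\ge\frac{20}{11}$ and $V_{4,3}\ge\frac{18}{11}$. Each occurs twice in \eqref{eq:Delta}, so $T(3,4,4)\ge\frac{1104}{11}+2>100=H(11)$.

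For $N=8$, the type is $(2,3,3)$ and $\Pi=\frac{89}8$. Checking the eight values of $x$ gives
\[
V_{2,3}\in\left\{1,\tfrac73\right\},\qquad V_{3,2}\in\left\{\tfrac9{16},\tfrac{25}{16}\right\},\qquad V_{3,3}\in\left\{\tfrac{19}{12},\tfrac94\right\}.
\]
Each occurs twice, and the six minima sum to $\frac{151}{24}$. If some $V_{2,3}$ or $V_{3,2}$ is not minimal, the sum grows by at least $1$. Otherwise, the corresponding values of $\mu$ are integers, and a term $6\|\frac12\|^2=\frac32$ appears in \eqref{eq:Delta}. Hence $T(2,3,3)\ge\frac{89}8+\frac{151}{24}+1>18=H(8)$.

(ii) Let $(a,b,c)=(1,3,c)$ and $x_{AB}=x_{BA}=x_{AC}=x_{CA}=0$. The four corresponding values of $\mu$ are zero. We choose the other two integers as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
c&(x_{BC},x_{CB})&(\mu_{BC},\mu_{CB})&\Pi&\text{terms } V&\text{other terms}&\text{total}\\ \hline
3&(1,4)&(\frac13,\frac23)&\frac{25}{14}&\frac{64}{21}&\frac{25}6&9\\
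5&(0,4)&(\frac25,\frac23)&\frac{335}{18}&\frac{256}{45}&\frac{67}{10}&31
\end{array}
\]
So $T(1,3,3)\le9=H(7)$ and $T(1,3,5)\le31+5=H(9)$. Equality holds because $\crg(K_7)=9$ and $\crg(K_9)=36$~\cite{Guy}.

(iii) Let $X:=24\big(T(m,n,p)-H(N)\big)$ and $\delta:=E-N^2/4$. We use $\Delta\ge0$, the bound $H(N)\le\frac1{64}(N-1)^2(N-3)^2$, and the identity
\[
24\cyc\binom a4=N^4-6N^3+11N^2-6N+2E^2-(4N^2-18N+22)E+(4N-18)P .
\]
Together, they give
\begin{align*}
X&\ge6\delta^2-\delta(N-2)(N-10)+2P\left(N-18+\frac{E-3}N\right)-\frac94N^2+3N-\frac{27}8\\
&>-\delta(N-2)(N-10)+2P\left(N-18+\frac{E-3}N\right)-\frac94N^2 .
\end{align*}
Moreover, $(m-1)(n-1)(p-1)\ge0$ implies $P>E-N=N^2/4-N+\delta$.

Suppose that $\delta\le0$. Since $E\ge3$ and $(N-2)(N-10)\ge2(N-18)$, we obtain
\[
X>2(N-18)\left(\frac{N^2}4-N\right)-\frac94N^2>0 .
\]

Suppose that $\delta>0$. Schur's inequality $N^3+9P\ge4NE$ gives $\delta\le9P/(4N)$. Using also $E>N^2/4$ and $N\ge80$, we obtain
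\[
X>P\left(\frac N4-9-\frac{51}N\right)-\frac94N^2>10\left(\frac{N^2}4-N\right)-\frac94N^2>0.\qedhere
\]
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

We have determined $\crg_3(K_{m,n,p})$ for all $m,n,p$ by writing the number of crossings as a quadratic function of the lifts and showing that hexagonal transversals minimize it. The general formula still contains a finite minimization. We resolved it in closed form for $m=n=p$, and up to an error of at most $E$ in general. The following questions remain.
\begin{itemize}
\item Can $\Delta$ be written without a minimum for all $m,n,p$? Can it be computed in time polynomial in $\log N$, perhaps by a Euclidean algorithm?
\item Which types attain the Harary-Hill bound? Theorem~\ref{th:main} and Corollary~\ref{cor:HH} reduce this to a finite computation, which we have not carried out. We expect that no type with $N\ge12$ does.
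\item What is the $k$-partite-circle crossing number of a complete $k$-partite graph for $k\ge4$? In that setting, an edge can also wind around circles that contain neither of its endpoints.
\end{itemize}

\end{document}
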